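\documentclass[11pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb, theorem, enumerate}

\theoremstyle{change}
{\theorembodyfont{\slshape}
\newtheorem{theorem}{Theorem.}[section]
\newtheorem{lemma}[theorem]{Lemma.}
\newtheorem{corollary}[theorem]{Corollary.}
\newtheorem{proposition}[theorem]{Proposition.}}

\def\proof{\noindent{\textsl{Proof. }}}
\def\qed{\nobreak\ \hfill$\square$\medbreak}

\def\ints{{\mathbb Z}}
\def\rats{{\mathbb Q}}
\def\alg{\overline{\mathbb Q}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\tr{\mathop{\mathrm{tr}}\nolimits}

\title{Instantaneous Uniform Mixing, Roots of Unity and Abelian Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the eigenvalues of the transition operator of a continuous-time quantum walk at a time
of instantaneous uniform mixing. Coutinho and Guo asked whether they must be roots of unity.

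We show that they can be transcendental, and give an explicit Cayley graph on $625$ vertices where
this happens. This graph also disproves the conjecture that an abelian Cayley graph with uniform mixing
is integral. More generally, every real abelian number field is the splitting field of a graph that has
uniform mixing at a rational multiple of $\pi$.

Assuming Schanuel's conjecture, we show that no other splitting field occurs at an algebraic multiple
of $\pi$. For regular bipartite graphs, we prove unconditionally that the eigenvalues are roots of unity
and that the mixing time is a rational multiple of $\pi$.
\end{abstract}

\section{Introduction}

Let $X$ be a graph on $v\geq 2$ vertices with adjacency matrix $A$. The unitary matrices
\begin{equation*}
U(t)=e^{-itA}
\end{equation*}
are the transition operators of the continuous-time quantum walk on $X$. The graph has
{\sl instantaneous uniform mixing}, or simply {\sl uniform mixing}, at time $\tau$ if every entry of $U(\tau)$
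has absolute value $1/\sqrt{v}$. In other words, $\sqrt{v}\,U(\tau)$ is a complex Hadamard matrix.
For instance, the triangle has
\begin{equation*}
U(t)=e^{it}\left(I+\frac{e^{-3it}-1}{3}J\right),
\end{equation*}
where $J$ is the all-ones matrix. It has uniform mixing at time $2\pi/9$, when the eigenvalues of $U(t)$
are the ninth roots of unity $e^{-4\pi i/9}$ and $e^{2\pi i/9}$.

The first graphs found to have uniform mixing were the cubes, by Moore and Russell \cite{MR}, and the
complete graphs on at most four vertices, by Ahmadi et al.\ \cite{ABTW}.
Godsil, Mullin and Roy \cite{GMR} determined the strongly regular examples.
In \cite{Chan}, Chan found graphs in the binary Hamming schemes that mix at arbitrarily small times.
Godsil and Zhan \cite{GZ} extended her method to $\ints_3^d$ and $\ints_4^d$.

Mullin \cite{Mullin} conjectured that $e^{i\tau}$ is a root of unity whenever uniform mixing occurs at time $\tau$.
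For irregular graphs this fails, since $K_{1,3}$ has uniform mixing at time $2\pi/\sqrt{27}$ \cite{GZ}.
However, the eigenvalues of $U(\tau)$ are roots of unity for $K_{1,3}$, as they are in all the examples above.
Coutinho and Guo \cite[Open Problem~3.1]{CG} therefore posed the following problem.
\begin{quote}
If a graph has uniform mixing at time $\tau$, must every eigenvalue of $U(\tau)$ be a root of unity?
\end{quote}
A related conjecture, recorded in \cite{CWF}, says that an abelian Cayley graph with uniform mixing is
{\sl integral}, that is, all its eigenvalues are integers.

The earlier results point towards a positive answer to both. Godsil, Mullin and Roy \cite{GMR} showed that a regular graph
is integral if $U(t)$ is a multiple of an algebraic matrix for some $t\neq 0$. They used this to exclude the cycles
of even or prime length greater than four. The cycles $C_9$ and $C_{15}$ have now been excluded as well, see \cite{CZ} and \cite{GPY}.
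For a prime $p$, the cycles $C_p$ and $C_{p^2}$ come arbitrarily close to uniform mixing \cite{GMR,CZ}.
We know of no earlier example of exact uniform mixing on a regular graph with an irrational eigenvalue.

In this paper, we answer the problem of Coutinho and Guo in the negative and disprove the integrality conjecture.
Our smallest example is a Cayley graph of $\ints_5^4$ with valency $162$. It has uniform mixing at time $2\pi/25$, and $500$ of the
$625$ eigenvalues of $U(2\pi/25)$ are transcendental (Theorem~\ref{Thm_Prime}).
The graph is not periodic, and its complex Hadamard matrix is not equivalent to any matrix with algebraic entries.
We then show that every real abelian number field is the splitting field of an abelian Cayley graph with uniform mixing
(Theorem~\ref{Thm_Fields}).

Our starting point is the idea behind Lemma~3.2 of \cite{Chan}: a congruence on the eigenvalues of a graph can force
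$U(\tau)$ to be a multiple of a prescribed Kronecker power of a complex Hadamard matrix.
We prescribe a matrix that lies in a continuous family of complex Hadamard matrices. We can then add edges
that move $U(\tau)$ within this family, and these edges need not satisfy any congruence.

The last two sections limit what a counterexample can look like.
Suppose Schanuel's conjecture holds and $\tau/\pi$ is algebraic. We show that the splitting field must be abelian,
and that $\tau/\pi$ is rational if the graph is regular (Theorem~\ref{Thm_Necessary}).
Only Section~\ref{Section_Necessary} depends on an unproved hypothesis.
Finally, we show that the problem of Coutinho and Guo has a positive answer, and that Mullin's conjecture on $e^{i\tau}$ is true,
for regular bipartite graphs (Corollary~\ref{Cor_Bipartite}). We do not settle her conjecture for regular graphs in general.

All our graphs are simple, undirected and unweighted. The {\sl splitting field} of a graph is the extension of $\rats$
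generated by its eigenvalues. A number field is {\sl abelian} if it is Galois over $\rats$ with abelian Galois group.
We write $\alg$ for the field of algebraic numbers, and $M^{\sigma}$ for the result of applying an automorphism $\sigma$ of $\alg$
to each entry of a matrix $M$.

\section{A Sufficient Condition}
\label{Section_Sufficient}

Let $m\geq 2$ and $\omega=e^{2\pi i/m}$. For a subset $C$ of $\ints_m^d$, define
\begin{equation*}
\theta_C(x)=\sum_{g\in C}\omega^{g\cdot x},
\qquad\text{for $x\in\ints_m^d$.}
\end{equation*}
We call $C$ a {\sl connection set} if $C=-C$ and $0\notin C$.
In its Cayley graph, the vertices $g,h\in\ints_m^d$ are adjacent when $g-h\in C$.
The characters of $\ints_m^d$ form an orthogonal basis of eigenvectors of this graph, with eigenvalues $\theta_C(x)$. Hence
\begin{equation}
\label{Eqn_Entry}
U(t)_{g,h}=\frac{1}{m^d}\sum_{x\in\ints_m^d}e^{-it\theta_C(x)}\omega^{(g-h)\cdot x}.
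\end{equation}

We take $d=2n$ and write the group as $\ints_m^n\times\ints_m^n$.
Let $S$ be a connection set in this group that has no element of the form $(a,0)$, and let $T$ be a connection set in $\ints_m^n$.
We use $X(S,T)$ to denote the Cayley graph whose connection set is the disjoint union
\begin{equation*}
S\cup\left(T\times\{0\}\right).
\end{equation*}
Its eigenvalues are
\begin{equation}
\label{Eqn_Eigenvalues}
\theta_S(x,y)+\theta_T(x),
\qquad\text{for $x,y\in\ints_m^n$.}
\end{equation}

The congruence in the next lemma is modelled on the Maiorana--McFarland bent functions, see \cite{McF} and \cite{KSW}.
Such a function remains bent when an arbitrary function of $x$ is added to it. The resulting families of complex Hadamard matrices are of the kind
studied by Di\c{t}\u{a} \cite{Dita}. The relation between bent functions and uniform mixing is discussed in \cite{CWF}.

\begin{lemma}
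\label{Lem_Sufficient}
Let $\phi$ be a permutation of $\ints_m^n$ that fixes $0$, and let $c$ and $N\geq 1$ be integers.
Let $S$ be a connection set in $\ints_m^n\times\ints_m^n$ with no element of the form $(a,0)$.
Suppose the numbers $\theta_S(x,y)$ are integers and
\begin{equation}
\label{Eqn_Congruence}
\theta_S(x,y)\equiv c+N\,\bigl(\phi(x)\cdot y\bigr) \pmod{mN},
\qquad\text{for $x,y\in\ints_m^n$.}
\end{equation}
Then, for every connection set $T$ in $\ints_m^n$, the graph $X(S,T)$ has uniform mixing at time $\tau=2\pi/(mN)$.
\end{lemma}
\proof
By (\ref{Eqn_Congruence}), we have $e^{-i\tau\theta_S(x,y)}=e^{-i\tau c}\omega^{-\phi(x)\cdot y}$.
If $g-h=(a,b)$, then (\ref{Eqn_Entry}) and (\ref{Eqn_Eigenvalues}) give
\begin{equation*}
U(\tau)_{g,h}=\frac{1}{m^{2n}}\sum_{x}e^{-i\tau(c+\theta_T(x))}\omega^{a\cdot x}\sum_{y}\omega^{(b-\phi(x))\cdot y}.
\end{equation*}
The inner sum is $m^n$ if $\phi(x)=b$, and is zero otherwise. Therefore
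\begin{equation}
\label{Eqn_Flat}
U(\tau)_{g,h}=\frac{1}{m^{n}}\,e^{-i\tau(c+\theta_T(x))}\omega^{a\cdot x},
\qquad\text{where $x=\phi^{-1}(b)$.}
\end{equation}
As $\theta_T(x)$ is real, this entry has absolute value $1/m^n$.
\qed

To see the effect of $T$ on $U(\tau)$, we use the theorem of Gelfond and Schneider (see Chapter~2 of \cite{Baker}).

\begin{theorem}
\label{Thm_GS}
Let $\lambda$ be a non-zero complex number such that $e^{\lambda}$ is algebraic.
If $\beta$ is algebraic and not rational, then $e^{\beta\lambda}$ is transcendental.
\qed
\end{theorem}

A graph is {\sl periodic} at a vertex $g$ if $|U(t)_{g,g}|=1$ for some $t>0$.
Two matrices are {\sl equivalent} if one is obtained from the other by permuting the rows and the columns and multiplying them by non-zero scalars.

\begin{proposition}
\label{Prop_Transcendental}
Let $S$, $T$ and $\tau$ be as in Lemma~\ref{Lem_Sufficient}, and suppose $\theta_T(x)$ is irrational for some $x\in\ints_m^n$. Then
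\begin{enumerate}[(a)]
\item
for every $y$, the eigenvalue of $U(\tau)$ indexed by $(x,y)$ is transcendental,
\item
$X(S,T)$ is not integral and is not periodic at any vertex, and
\item
$U(\tau)$ is not equivalent to a matrix with algebraic entries.
\end{enumerate}
\end{proposition}
\proof
The eigenvalue $\theta_S(x,y)+\theta_T(x)$ is an irrational algebraic number and $\tau/\pi$ is rational.
So the graph is not integral, and (a) follows from Theorem~\ref{Thm_GS} with $\lambda=i\pi$.

Suppose $|U(t)_{g,g}|=1$ for some $t>0$. By (\ref{Eqn_Entry}), this entry is the average of the numbers $e^{-it\theta}$ over the eigenvalues $\theta$,
so these numbers are equal. If $k$ is the valency, then each $k-\theta$ is an integer multiple of $2\pi/t$.
Counted with multiplicity, these differences sum to the positive integer $vk$.
Hence $2\pi/t$ is rational, and so is every eigenvalue. This contradiction proves (b).

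For (c), we use the invariant of Haagerup \cite{Haagerup}: equivalent matrices with non-zero entries have the same set of ratios
$M_{g,g'}M_{h,h'}/(M_{g,h'}M_{h,g'})$.
Choose vertices with $g-h=(0,\phi(x))$. Since $U(\tau)$ is symmetric, Equation~(\ref{Eqn_Flat}) gives
\begin{equation*}
\frac{U(\tau)_{g,g}\,U(\tau)_{h,h}}{U(\tau)_{g,h}\,U(\tau)_{h,g}}=e^{2i\tau(\theta_T(x)-|T|)},
\end{equation*}
which is transcendental by Theorem~\ref{Thm_GS}.
\qed

\section{The Counterexamples}

Let $p$ be an odd prime. We apply Lemma~\ref{Lem_Sufficient} with $m=N=p$ and $n=2$.
For $x\in\ints_p$, let $x^*=x^{-1}$ if $x\neq 0$, and let $0^*=0$. Consider the set of integer pairs
\begin{equation*}
\Delta=\{(j,k): 1\leq j,k\leq p-1 \text{ and } j+k\geq p\}.
\end{equation*}
It has $\binom{p}{2}$ elements. Each $j\in\{1,\ldots,p-1\}$ is the first coordinate of exactly $j$ of them, and the second coordinate of exactly $j$ of them.
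Define
\begin{equation*}
S_p=\left\{\bigl((jb_1,kb_2),(b_1,b_2)\bigr): (j,k)\in\Delta \text{ and } b_1,b_2\in\ints_p\setminus\{0\}\right\}.
\end{equation*}
An element of $S_p$ determines $b_1$, $b_2$, $j$ and $k$.
So $S_p$ is a connection set of size $(p-1)^2\binom{p}{2}$ in $\ints_p^2\times\ints_p^2$, and it has no element of the form $(a,0)$.

\begin{lemma}
\label{Lem_Prime}
For $x,y\in\ints_p^2$, the number $\theta_{S_p}(x,y)$ is an integer and
\begin{equation*}
\theta_{S_p}(x,y)\equiv\binom{p}{2}+p\,(x_1^*y_1+x_2^*y_2) \pmod{p^2}.
\end{equation*}
\end{lemma}
\proof
Let $\delta_j=1$ if $jx_1+y_1=0$ in $\ints_p$, and $\delta_j=0$ otherwise.
Define $\epsilon_k$ in the same way from $kx_2+y_2$. Summing over $b_1$ and $b_2$, we get
\begin{eqnarray*}
\theta_{S_p}(x,y)&=&\sum_{(j,k)\in\Delta}(p\delta_j-1)(p\epsilon_k-1)\\
&\equiv&\binom{p}{2}-p\sum_{j=1}^{p-1}j\delta_j-p\sum_{k=1}^{p-1}k\epsilon_k \pmod{p^2}.
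\end{eqnarray*}
If $x_1\neq 0$, then $\sum_j j\delta_j$ is the least non-negative residue of $-x_1^{-1}y_1$.
If $x_1=0$, then this sum is $0$ or $\binom{p}{2}$, and both are divisible by the odd prime $p$. In either case,
\begin{equation*}
\sum_{j=1}^{p-1}j\delta_j\equiv -x_1^*y_1 \pmod{p}.
\end{equation*}
The same argument gives $\sum_k k\epsilon_k\equiv -x_2^*y_2\pmod p$.
\qed

We can now answer the problem of Coutinho and Guo. Eigenvalues are counted with multiplicity.

\begin{theorem}
\label{Thm_Prime}
Let $p\geq 5$ be a prime and $T=\{\pm(1,0)\}$.
Then $X(S_p,T)$ is a non-integral abelian Cayley graph on $p^4$ vertices that has uniform mixing at time $\tau=2\pi/p^2$.
Exactly $p^4-p^3$ eigenvalues of $U(\tau)$ are transcendental.

If $p\geq 7$ and $T=\{\pm(1,0),\pm(0,1)\}$, then the same holds with $p^4-p^2$ transcendental eigenvalues.
\end{theorem}
\proof
Uniform mixing follows from Lemmas~\ref{Lem_Sufficient} and~\ref{Lem_Prime}, with $\phi(x)=(x_1^*,x_2^*)$.

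The numbers $\omega,\ldots,\omega^{p-1}$ are linearly independent over $\rats$ and their sum is $-1$.
So a non-empty sum of primitive $p$-th roots of unity is rational only if it has at least $p-1$ terms.
In both cases $|T|<p-1$. Hence $\theta_T(x)$ is rational exactly when $a\cdot x=0$ for all $a\in T$.
This means $x_1=0$ in the first case and $x=0$ in the second.
For these $x$, the eigenvalues of $U(\tau)$ indexed by $(x,y)$ are roots of unity.
Proposition~\ref{Prop_Transcendental} applies to every other $x$.
\qed

When $p=5$, the graph has $625$ vertices and valency $160+2$.
For $x=(1,0)$ and $y=(0,0)$, each of the ten terms of $\theta_{S_5}(x,y)$ is $(-1)\cdot 4$. So
\begin{equation*}
-40+\frac{\sqrt5-1}{2}
\end{equation*}
is an eigenvalue of a regular graph with uniform mixing at time $2\pi/25$.

\section{Real Abelian Fields}

To reach other splitting fields, we need a set $S$ satisfying (\ref{Eqn_Congruence}) for an arbitrary modulus $m\geq 2$.
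We first solve the congruence on $\ints_m^2$ with multiple edges allowed, and then separate the multiple edges in a larger group.

Each $x\in\ints_m$ can be written as $ue$, where $e=\gcd(x,m)$ and $u$ is a unit of $\ints_m$ that is determined modulo $m/e$.
So $x^*=u^{-1}e$ is well defined. The map $x\mapsto x^*$ is its own inverse, it fixes $0$, and
\begin{equation}
\label{Eqn_Star}
(ux)^*=u^{-1}x^*,
\qquad\text{for every unit $u$.}
\end{equation}

By an {\sl orbit}, we mean an orbit of the group of units of $\ints_m$, acting by scalar multiplication on $\ints_m^2\setminus\{0\}$.
An orbit $O$ is a connection set. The numbers $\theta_O(x,y)$ are integers, since they are algebraic integers fixed by every
automorphism $\omega\mapsto\omega^u$ of $\rats(\omega)$.

\begin{lemma}
\label{Lem_Orbits}
There exist an integer $c_0$ and orbits $O_1,\ldots,O_L$, not necessarily distinct, such that
\begin{equation*}
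-\sum_{l=1}^L\theta_{O_l}(x,y)\equiv c_0+m^2x^*y \pmod{m^3},
\qquad\text{for $x,y\in\ints_m$.}
\end{equation*}
\end{lemma}
\proof
Let $f(x,y)$ be the least non-negative residue of $x^*y$ modulo $m$, and let
\begin{equation*}
w(a,b)=\sum_{x,y\in\ints_m}f(x,y)\omega^{-ax-by}.
\end{equation*}
Let $u$ be a unit. By (\ref{Eqn_Star}), we have $f(ux,uy)=f(x,y)$, and so $w(ua,ub)=w(a,b)$.
Also $w(ua,ub)$ is the image of the algebraic integer $w(a,b)$ under $\omega\mapsto\omega^u$.
Hence $w$ is integer valued, and it takes a constant value $w(O)$ on each orbit $O$. Fourier inversion gives
\begin{equation*}
m^2f(x,y)=w(0,0)+\sum_{O}w(O)\,\theta_O(x,y).
\end{equation*}
Let $c_0=-w(0,0)$, and list each orbit $O$ a positive number of times that is congruent to $-w(O)$ modulo $m^3$.
\qed

The eigenvalues of the complete graph on $m^3$ vertices are all congruent to $-1$ modulo $m^3$.
We use a different copy of this graph to mark each occurrence of an orbit.

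\begin{lemma}
\label{Lem_Lift}
For each $m\geq 2$, there exist an integer $n$ and a connection set $S$ in $\ints_m^n\times\ints_m^n$ that satisfy the hypotheses of
Lemma~\ref{Lem_Sufficient} with $N=m^2$.
\end{lemma}
\proof
Take $c_0$ and $O_1,\ldots,O_L$ from Lemma~\ref{Lem_Orbits}, and let $n=9L+2$.
We view an element $(a,b)$ of $\ints_m^n\times\ints_m^n$ as a cyclic word whose letter in position $j\in\ints_n$ is $(a_j,b_j)$.
For $j\in\ints_n$ and $l=1,\ldots,L$, let $S_{j,l}$ be the set of words satisfying the following conditions.
\begin{enumerate}[(i)]
\item
The letter in position $j$ belongs to $O_l$.
\item
For each $s\in\{3l-2,3l-1,3l\}$, the letters in positions $j+3s-1$ and $j+3s$ both equal $(0,r_s)$, for some $r_s\in\ints_m$.
The three elements $r_s$ are not all zero.
\item
All other letters are $(0,0)$.
\end{enumerate}
Each $S_{j,l}$ is a connection set, and by (ii) it has no element of the form $(a,0)$.

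The positions in (ii) lie among $j+2,\ldots,j+n-2$, and they come in consecutive pairs with equal letters.
So, in a word of $S_{j,l}$, position $j$ holds the only non-zero letter whose two neighbours are both zero.
Thus the word determines $j$, and the position of any other non-zero letter then determines $l$.
It follows that the sets $S_{j,l}$ are pairwise disjoint. Let $S$ be their union.

The choices in (i) and (ii) are independent, so
\begin{equation*}
\theta_{S_{j,l}}(x,y)=\theta_{O_l}(x_j,y_j)\,(m^3\delta-1),
\end{equation*}
where $\delta=1$ if $y_{j+3s-1}+y_{j+3s}=0$ for all three values of $s$, and $\delta=0$ otherwise.
Therefore $\theta_S(x,y)$ is an integer, and Lemma~\ref{Lem_Orbits} gives
\begin{eqnarray*}
\theta_S(x,y)&\equiv&-\sum_{j\in\ints_n}\sum_{l=1}^L\theta_{O_l}(x_j,y_j)\\
&\equiv& nc_0+m^2\sum_{j\in\ints_n}x_j^*y_j \pmod{m^3}.
\end{eqnarray*}
This is (\ref{Eqn_Congruence}) with $c=nc_0$ and $\phi(x)=(x_j^*)_{j\in\ints_n}$.
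\qed

\begin{theorem}
\label{Thm_Fields}
Every real abelian number field $K$ is the splitting field of an abelian Cayley graph that has uniform mixing at a rational multiple of $\pi$.
\end{theorem}
\proof
By the Kronecker--Weber theorem, $K$ is contained in $\rats(\omega)$ for some $m\geq 2$.
Let $\Gamma$ be the group of units $u$ of $\ints_m$ such that $\omega\mapsto\omega^u$ fixes $K$ pointwise.
It contains $-1$ because $K$ is real. Take $n$ and $S$ from Lemma~\ref{Lem_Lift}, and let
\begin{equation*}
T=\{(u,0,\ldots,0): u\in\Gamma\}.
\end{equation*}
By Lemma~\ref{Lem_Sufficient}, the graph $X(S,T)$ has uniform mixing at time $2\pi/m^3$.

The numbers $\theta_T(x)$ are the traces, from $\rats(\omega)$ to $K$, of the powers of $\omega$.
The trace is onto, so these numbers span $K$ over $\rats$.
By (\ref{Eqn_Eigenvalues}), the eigenvalues of $X(S,T)$ differ from them by integers, and so generate $K$.
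\qed

Diaz \cite{Diaz} proved that if $\beta$ is algebraic of degree $d\geq 2$, and $\lambda\neq0$ is such that $e^{\lambda}$ is algebraic, then
at least $\lfloor (d+1)/2\rfloor$ of the numbers $e^{\beta\lambda},\ldots,e^{\beta^{d-1}\lambda}$ are algebraically independent.

\begin{corollary}
For every $r\geq 1$, there is a graph with uniform mixing at a time $\tau$ such that $r$ of the eigenvalues of $U(\tau)$ are algebraically independent.
\end{corollary}
\proof
Let $K=\rats(\beta)$ be a real abelian field of degree at least $2r$, and take the graph in the proof of Theorem~\ref{Thm_Fields}.
Its eigenvalues include its valency, so they span $K$ over $\rats$.
As $\tau/\pi$ is rational, each $e^{i\pi\beta^j}$ is algebraic over the field generated by the eigenvalues of $U(\tau)$.
By Diaz's theorem with $\lambda=i\pi$, this field has transcendence degree at least $r$.
\qed

\section{A Necessary Condition}
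\label{Section_Necessary}

The splitting field of an abelian Cayley graph is always abelian, so one might hope to go beyond Theorem~\ref{Thm_Fields} with other graphs.
In this section, $X$ is an arbitrary graph, and {\sl we assume Schanuel's conjecture} (see \cite{Lang}).
It states that if the complex numbers $\lambda_1,\ldots,\lambda_k$ are linearly independent over $\rats$, then
\begin{equation*}
\rats(\lambda_1,\ldots,\lambda_k,e^{\lambda_1},\ldots,e^{\lambda_k})
\end{equation*}
has transcendence degree at least $k$.

Suppose $X$ has uniform mixing at time $\tau=\pi/\alpha$, where $\alpha$ is a real algebraic number.
Let $A=\sum_{\theta}\theta E_{\theta}$ be the spectral decomposition of $A$. Since
\begin{equation*}
E_{\theta}=\prod_{\eta\neq\theta}\frac{A-\eta I}{\theta-\eta},
\end{equation*}
where $\eta$ runs over the other distinct eigenvalues, we have $E_{\theta}^{\sigma}=E_{\sigma(\theta)}$ for each automorphism $\sigma$ of $\alg$.
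Let $F$ be a finite Galois extension of $\rats$ that contains $\alpha$ and the eigenvalues of $X$. The function
\begin{equation*}
\mu(\gamma)=\frac{1}{[F:\rats]}\,\mathrm{Tr}_{F/\rats}\left(\frac{\gamma}{\alpha}\right)
\end{equation*}
is a $\rats$-linear map from $F$ to $\rats$ with $\mu(\alpha)=1$.
We put two eigenvalues in the same {\sl class} if their difference lies in $\rats\alpha$. For each class $\cC$, let
\begin{equation*}
W_{\cC}=\sum_{\theta\in\cC}e^{-i\pi\mu(\theta)}E_{\theta}.
\end{equation*}
This is a non-zero symmetric matrix with algebraic entries, and the coefficients $e^{-i\pi\mu(\theta)}$ are roots of unity.

\begin{lemma}
\label{Lem_Support}
Assume Schanuel's conjecture. For all vertices $g$ and $h$, there is exactly one class $\cC$ such that $(W_{\cC})_{g,h}\neq 0$.
Moreover, the class of the largest eigenvalue contains another eigenvalue.
\end{lemma}
\proof
The real numbers $\theta-\mu(\theta)\alpha$ generate a free abelian group inside the kernel of $\mu$.
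Let $\beta_1,\ldots,\beta_r$ be a basis of this group. Then $\alpha,\beta_1,\ldots,\beta_r$ are linearly independent over $\rats$.
For $\theta\in\cC$, we can write
\begin{equation*}
\theta=\mu(\theta)\alpha+\sum_{j=1}^r n_j(\cC)\beta_j.
\end{equation*}
The integer vector $n(\cC)$ depends only on the class, and distinct classes have distinct vectors.
With $z_j=e^{-i\tau\beta_j}$, we have
\begin{equation}
\label{Eqn_Laurent}
U(\tau)=\sum_{\cC}z_1^{n_1(\cC)}\cdots z_r^{n_r(\cC)}\,W_{\cC}.
\end{equation}

Apply Schanuel's conjecture to $i\tau\alpha=i\pi$ and $-i\tau\beta_1,\ldots,-i\tau\beta_r$.
These $r+1$ numbers and their exponentials are algebraic over $\rats(\pi,z_1,\ldots,z_r)$.
Hence $z_1,\ldots,z_r$ are algebraically independent, and $\alg[z_1^{\pm1},\ldots,z_r^{\pm1}]$ is a ring of Laurent polynomials.
This ring is closed under complex conjugation, because $\overline{z_j}=z_j^{-1}$. Since
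\begin{equation*}
U(\tau)_{g,h}\,\overline{U(\tau)_{g,h}}=\frac1v,
\end{equation*}
the entry $U(\tau)_{g,h}$ is a unit of the ring, that is, a non-zero multiple of a single monomial.
The first statement now follows from (\ref{Eqn_Laurent}).

As $U(\tau)$ has no zero entry, $X$ is connected. If $\rho$ is its largest eigenvalue, then $E_{\rho}$ has no zero entry by the Perron--Frobenius theorem.
So if $\{\rho\}$ were a class, it would be the only class. This is impossible, since a graph with an edge has at least two distinct eigenvalues.
\qed

\begin{theorem}
\label{Thm_Necessary}
Assume Schanuel's conjecture. If $X$ has uniform mixing at time $\tau$ and $\tau/\pi$ is algebraic, then
\begin{enumerate}[(a)]
\item
$(\tau/\pi)^2$ is rational,
\item
$\tau/\pi$ is rational if $X$ is regular, and
\item
the splitting field of $X$ is abelian.
\end{enumerate}
\end{theorem}
\proof
Let $\sigma$ be an automorphism of $\alg$, and let $\cC$ and $\cD$ be distinct classes.
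The matrices $W_{\cC}^{\sigma}$ and $W_{\cC}$ have their zeros in the same positions. So Lemma~\ref{Lem_Support} gives
\begin{equation}
\label{Eqn_Trace}
0=\tr\left(W_{\cC}^{\sigma}W_{\cD}\right)
=\sum_{\theta\in\cC,\ \sigma(\theta)\in\cD}\sigma\left(e^{-i\pi\mu(\theta)}\right)e^{-i\pi\mu(\sigma(\theta))}\tr E_{\sigma(\theta)}.
\end{equation}

Suppose $\sigma(\alpha)\notin\rats\alpha$. Then $\sigma$ maps distinct eigenvalues of one class into distinct classes.
So the sum in (\ref{Eqn_Trace}) has at most one term. No term is zero, and therefore the sum is empty.
This holds for all $\cD\neq\cC$, so $\sigma$ maps $\cC$ into itself.
It follows that every class has only one element, which contradicts Lemma~\ref{Lem_Support}.
Thus $\sigma(\alpha)=q\alpha$ for some rational $q$, and $q=\pm1$ because $\sigma$ has finite order on $F$.
Hence every $\sigma$ fixes $\alpha^2$, which proves (a).

Suppose $X$ is regular with valency $k$. By Lemma~\ref{Lem_Support}, it has an eigenvalue $k-q\alpha<k$ with $q$ rational.
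If $\alpha$ were irrational then, by (a), the algebraic conjugate $k+q\alpha$ would be an eigenvalue greater than $k$. This proves (b).

Finally, let $\sigma$ fix every root of unity. By (a), $\alpha$ lies in a cyclotomic field.
So $\sigma(\alpha)=\alpha$, and $\mu(\sigma(\theta))=\mu(\theta)$ for every eigenvalue $\theta$. It follows that $\sigma$ fixes the matrix
\begin{equation*}
W=\sum_{\cC}W_{\cC}=\sum_{\theta}e^{-i\pi\mu(\theta)}E_{\theta}.
\end{equation*}
By Lemma~\ref{Lem_Support}, each non-zero entry of $W_{\cC}$ is an entry of $W$, and so $W_{\cC}^{\sigma}=W_{\cC}$.
Since the matrices $E_{\theta}$ are linearly independent, $\sigma$ maps each class to itself.
Hence $\sigma(\theta)-\theta=q\alpha$ for some rational $q$, and applying $\mu$ shows that $q=0$.
So every eigenvalue lies in the field generated by the roots of unity, which proves (c).
\qed

The star $K_{1,3}$ shows that the square in (a) cannot be removed. Combining (c) with Theorem~\ref{Thm_Fields}, we get a characterization.

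\begin{corollary}
Assume Schanuel's conjecture. A number field is the splitting field of a graph with uniform mixing at an algebraic multiple of $\pi$
if and only if it is real and abelian.
\qed
\end{corollary}

\section{Bipartite Graphs}

We no longer assume Schanuel's conjecture. Suppose a bipartite graph has uniform mixing at time $\tau$.
Godsil, Mullin and Roy \cite{GMR} showed that the entries of $\sqrt{v}\,U(\tau)$ are fourth roots of unity,
and deduced that the non-zero eigenvalues of the graph have rational ratios. We repeat these two steps in the proof below.
They leave open whether the eigenvalues of $U(\tau)$ are algebraic integers, and we decide this from the trace of $U(\tau)^2$.
We also need Kronecker's theorem, that an algebraic integer whose conjugates all have absolute value one is a root of unity.

\begin{theorem}
\label{Thm_Bipartite}
Let $X$ be a bipartite graph with colour classes of sizes $v_1$ and $v_2$, and suppose $X$ has uniform mixing at time $\tau$.
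The eigenvalues of $U(\tau)$ are all roots of unity if and only if $v$ divides $(v_1-v_2)^2$.
\end{theorem}
\proof
We have $U(\tau)=\cos(\tau A)-i\sin(\tau A)$. The first term is zero between the colour classes and the second is zero within them.
So $U(\tau)_{g,h}$ is $\pm1/\sqrt v$ if $g$ and $h$ have the same colour, and $\pm i/\sqrt v$ otherwise. As $U(\tau)$ is symmetric,
\begin{equation}
\label{Eqn_Square}
\tr\left(U(\tau)^2\right)=\sum_{g,h}\left(U(\tau)_{g,h}\right)^2=\frac{(v_1-v_2)^2}{v}.
\end{equation}
If the eigenvalues of $U(\tau)$ are roots of unity, then this rational number is an algebraic integer, so it is an integer.

Conversely, suppose it is an integer. The entries of $U(\tau)$ lie in the abelian field $\rats(i,\sqrt v)$, where complex conjugation commutes
with every automorphism. So $U(\tau)^{\sigma}$ is unitary for each automorphism $\sigma$ of $\alg$.
Hence the eigenvalues of $U(\tau)$ are algebraic and all their conjugates have absolute value one.

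Since $X$ is connected and bipartite, its eigenvalues can be listed with multiplicity as
\begin{equation*}
\rho=\theta_1>\theta_2\geq\cdots\geq\theta_v=-\rho.
\end{equation*}
By Theorem~\ref{Thm_GS} with $\lambda=-i\tau\rho$, each $\theta_j/\rho$ is rational.
Choose a positive integer $N$ such that the numbers $n_j=N\theta_j/\rho$ are integers, and let $z=e^{-i\tau\rho/N}$.
The eigenvalues of $U(\tau)$ are the numbers $z^{n_j}$. Multiplying (\ref{Eqn_Square}) by $z^{2N}$ gives
\begin{equation*}
z^{4N}+\sum_{j=2}^v z^{2N+2n_j}-\frac{(v_1-v_2)^2}{v}\,z^{2N}=0.
\end{equation*}
We have $-N\leq n_j<N$ for $j\geq 2$, so $z$ is an algebraic integer.
Its conjugates have absolute value one, because $z^N$ is an eigenvalue of $U(\tau)$.
By Kronecker's theorem, $z$ is a root of unity, and so is each $z^{n_j}$.
\qed

\begin{corollary}
\label{Cor_Bipartite}
If a regular bipartite graph has uniform mixing at time $\tau$, then $e^{i\tau}$ and the eigenvalues of $U(\tau)$ are roots of unity.
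\end{corollary}
\proof
The valency $k$ is a positive integer, so $v_1=v_2$ and Theorem~\ref{Thm_Bipartite} applies.
One of the eigenvalues of $U(\tau)$ is $e^{-i\tau k}$.
\qed

\end{document}
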